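\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremAlpha}{Theorem}
\renewcommand{\thetheoremAlpha}{\Alph{theoremAlpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\CC}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
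\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fC}{\mathfrak C}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\delbar}{\bar\partial}
\newcommand{\iCR}{\bar D}
\newcommand{\eps}{\varepsilon}

\title[Nearly holomorphic sections on moduli spaces]
{Completeness and Hilbert series of nearly holomorphic sections on moduli spaces of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the moduli space of semistable $G$-bundles on a compact Riemann surface of genus at least two, with $G$ simple and simply connected, and let $L$ be the line bundle of level $k\geq1$. We show that the nearly holomorphic sections of $L$ are dense in the space of continuous sections. This follows from a Runge theorem on the complex character variety, whose proof uses plurisubharmonic weights obtained by minimizing over the complex gauge group. Except for $\SL_2$ in genus two, we deduce that Witten's Hilbert space $L^2(M,L)$ of complex Chern--Simons theory is canonically a completion of the graded space of sections of $L$ on the moduli stack of Higgs bundles. Thus the equivariant Verlinde formula is the Hilbert series of this Hilbert space.
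\end{abstract}

\maketitle

\section*{Introduction}

Nearly holomorphic functions on K\"ahler manifolds go back to Shimura's work on automorphic forms \cite{Sh86}. Locally they are polynomials, with holomorphic coefficients, in the holomorphic first derivatives of a K\"ahler potential. The same definition applies to sections of holomorphic vector bundles. On a compact manifold there may be very few such sections. For example, on a curve of genus at least two they form a finite dimensional space. In contrast, Schwarz \cite{Sc14} proved that the nearly holomorphic sections of an irreducible homogeneous bundle on a flag manifold are dense among all continuous sections. Under a vanishing condition he also expressed their Hilbert series through Lusztig's $q$-analog of weight multiplicity. His density theorem rests on a transitive group of isometries. In this article we prove a density theorem for moduli spaces of bundles, where no such group is available.

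Let $\Sigma$ be a compact Riemann surface of genus $g\geq2$. Let $G$ be a simple, simply connected complex Lie group with maximal compact subgroup $K$. The moduli space of semistable $G$-bundles on $\Sigma$ is
\[
 M=\Hom(\pi_1\Sigma,K)/K.
\]
Its regularly stable part $M^\circ$ carries the Atiyah--Bott K\"ahler metric. Let $L$ be the line bundle of level $k$, whose holomorphic sections are the non-abelian theta functions. We write $\sN(M,L)$ for the space of continuous sections of $L$ on $M$ that are nearly holomorphic on $M^\circ$. Section~\ref{subsec:moduli} gives our conventions at the singular points.

\begin{theoremAlpha}\label{thm:A}
For every $G$, every $g\geq2$ and every $k\geq1$, the space $\sN(M,L)$ is uniformly dense in the space of continuous sections of $L$. In particular, it is dense in $L^2(M,L)$.
\end{theoremAlpha}

We also prove density for the smooth moduli spaces of vector bundles of coprime rank and degree with fixed determinant, see Theorem~\ref{thm:coprime}. For $g\geq3$ these manifolds have no non-zero holomorphic vector fields \cite{NR75} and no non-constant nearly holomorphic functions \cite{BR05}. So one cannot obtain density by applying the Stone--Weierstrass theorem to nearly holomorphic functions, as is done for Hermitian symmetric spaces in \cite{Sc12}.

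The space $L^2(M,L)$ is the Hilbert space that Witten \cite{Wi91} attached to $\Sigma$ in Chern--Simons theory with the complex gauge group $G$, see also \cite{AG14}. It arises from a real polarization. Gukov and Pei \cite{GP17} approached the same theory through the moduli of Higgs bundles. Let $\fH$ be the stack of $G$-Higgs bundles. Scaling the Higgs field splits $H^0(\fH,L)$ into finite dimensional pieces $H^0(\fH,L)_m$. Their generating function
\[
 V_{g,k}(q)=\sum_{m\geq0}\dim H^0(\fH,L)_m\,q^m
\]
is given by the equivariant Verlinde formula \eqref{eq:Verlinde}, proved by Andersen, Gukov and Pei \cite{AGP16} and by Halpern-Leistner \cite{HL16}. Our second result identifies the two quantizations. Let $\sN^m(M,L)$ consist of the sections of degree at most $m$, and let $\mathcal E_m$ be the orthogonal complement of $\sN^{m-1}(M,L)$ in $\sN^m(M,L)$.

\begin{theoremAlpha}\label{thm:B}
Let $k\geq1$ and $(g,G)\neq(2,\SL_2)$. Then there is an orthogonal decomposition
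\[
 L^2(M,L)=\widehat{\bigoplus_{m\geq0}}\,\mathcal E_m,
\]
and the $m$-th Cauchy--Riemann operator is a linear isomorphism from $\mathcal E_m$ onto $H^0(\fH,L)_m$. In particular,
\[
 \sum_{m\geq0}\dim\big(\sN^m(M,L)/\sN^{m-1}(M,L)\big)\,q^m=V_{g,k}(q).
\]
\end{theoremAlpha}

Thus $V_{g,k}(q)$ plays the role on $M$ that Lusztig's polynomials play on a flag manifold. The identification of each single $\mathcal E_m$ is a short consequence of a known vanishing theorem. The new content is that these spaces exhaust $L^2(M,L)$.

Both theorems rest on an approximation theorem for the character variety $\sX=\Hom(\pi_1\Sigma,G)/\!/G$. The flat connections on a fixed regularly stable bundle form an affine space inside $\sX$. A holomorphic section of $L$ on $\sX$ has \emph{finite degree} if it is a polynomial of bounded degree on these affine spaces.

\begin{theoremAlpha}\label{thm:C}
For every $G$, every $g\geq2$ and every $k\geq1$, each holomorphic section of $L$ on $\sX$ is a locally uniform limit of holomorphic sections of finite degree.
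\end{theoremAlpha}

In the situation of Theorem~\ref{thm:B}, the sections of finite degree are exactly those that are algebraic on the de Rham moduli stack, see Theorem~\ref{thm:graded}. So Theorem~\ref{thm:C} is a Runge theorem for the de Rham algebraic structure, although this structure is not affine.

\medskip

For abelian varieties, the analog of Theorem~\ref{thm:A} is the completeness of the Landau levels, which reduces to that of the Hermite functions. In genus one the moduli spaces are quotients of vector spaces, and Andersen, Malus\`a and Rembado \cite{AMR20} related the real and K\"ahler quantizations by a Bargmann transform. For $g\geq2$ we know of no published density result for sections of finite degree. The description of the moduli of connections as a twisted cotangent bundle is well known \cite{Fa93,BB03}. Our proof also borrows two ideas from complex analysis. One is Taylor's use of $L^2$-estimates with varying weights to prove approximation theorems \cite{Ta71}. The other is the minimum principle of Kiselman \cite{Ki78} and Loeb \cite{Lo85}, which we need for the infinite dimensional gauge group.

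\medskip

The article is organized as follows. Section~\ref{sec:NHS} describes nearly holomorphic sections as polynomials on a twisted cotangent bundle and proves a general $L^2$-estimate. Section~\ref{sec:moduli} contains the main construction, a family of plurisubharmonic weights of logarithmic growth on $L$ (Proposition~\ref{prop:weights}). Comparing these weights with the growth of holonomy gives Theorem~\ref{thm:C}, and then Theorem~\ref{thm:A}. Section~\ref{sec:Hilbert} treats the Hilbert series and proves Theorem~\ref{thm:B}.

\section{Nearly holomorphic sections}\label{sec:NHS}

\subsection{Twisted cotangent bundles}\label{subsec:twisted}
Let $X$ be a K\"ahler manifold of dimension $n$, and let $L\to X$ be a holomorphic line bundle. The Cauchy--Riemann operator $\iCR$ is $\delbar$ followed by raising an index with the metric. Its $m$-th iterate takes values in $L\otimes\Sym^m$, where $\Sym^m$ stands for $\Sym^mT^{1,0}X$. Put
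\[
 \sN^m(X,L)=\ker\iCR^{m+1},\qquad \sN(X,L)=\bigcup_{m\geq0}\sN^m(X,L).
\]
Let $\Psi$ be a K\"ahler potential in local coordinates $z$, and let $Q_\ell=\partial\Psi/\partial z^\ell$. By \cite[Proposition~1.5]{Sc12}, a section lies in $\sN^m(X,L)$ if and only if it is locally of the form $\sum_{|I|\leq m}f_I\,Q^I$ with holomorphic $f_I$, and the $f_I$ are then unique.

A \emph{twisted cotangent bundle} of $X$ is a holomorphic affine bundle $\pi\colon Z\to X$, modelled on $T^*X$, together with a smooth section $\sigma$ such that
\begin{equation}\label{eq:twisted}
 \delbar\sigma(\bar\alpha)=\langle\,\cdot\,,\alpha\rangle\qquad(\alpha\in T^{1,0}X).
\end{equation}
A holomorphic section of $\pi^*L$ has \emph{degree at most $m$} if it is a polynomial of degree at most $m$ on each fiber. Its part of degree $m$ is then a holomorphic section of $L\otimes\Sym^m$, called its \emph{symbol}.

\begin{lemma}\label{lem:polynomials}
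The map $F\mapsto\sigma^*F$ is a bijection from the holomorphic sections of $\pi^*L$ of degree at most $m$ onto $\sN^m(X,L)$. Up to a non-zero constant, $\iCR^m\sigma^*F$ is the symbol of $F$.
\end{lemma}

\begin{proof}
By \eqref{eq:twisted}, the local section $\sigma-\partial\Psi$ of $Z$ is holomorphic. Taking it as origin gives holomorphic affine coordinates $p_\ell$ on the fibers with $p_\ell\circ\sigma=Q_\ell$. The first assertion is now the local description above. The second follows from $\iCR Q_\ell=\partial/\partial z^\ell$.
\end{proof}

\subsection{An $L^2$-estimate}
We describe a possibly singular Hermitian metric on a line bundle by its \emph{weight} $\varphi(l)=-\log|l|^2$, and we write $|F|^2e^{-\varphi}$ for the squared norm of a section $F$. A weight is plurisubharmonic (psh) if its value on each local holomorphic frame is psh. The difference of two weights is a function.

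\begin{lemma}\label{lem:cutoff}
Let $Y$ be a complex manifold that becomes Stein after the removal of a nowhere dense analytic subset. Suppose that $Y$ has a nowhere vanishing holomorphic form of top degree, and integrate against the associated measure. Let $\varphi,\varphi'$ be locally bounded psh weights on a line bundle over $Y$. Let $F$ be a holomorphic section for which the right hand side below is finite. Then there is a holomorphic section $\widetilde F$ with
\begin{equation}\label{eq:cutoff}
 \int_{\varphi'<\varphi}|\widetilde F-F|^2e^{-\varphi}
 +\int_{\varphi'\geq\varphi}|\widetilde F|^2e^{-\varphi'}
 \leq C_0\int_{0\leq\varphi'-\varphi\leq1}|F|^2e^{-\varphi},
\end{equation}
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Locally square integrable holomorphic sections extend across analytic subsets. We may therefore assume that $Y$ is Stein and, after removing a hypersurface, that the bundle is trivial. Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put
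\[
 \psi=\varphi'-\varphi,\qquad \Phi=\log(e^\varphi+e^{\varphi'}).
\]

First let both weights be smooth and strictly psh. Then $\Phi$ is strictly psh and
\[
 i\partial\delbar\Phi\geq\frac{e^\psi}{(1+e^\psi)^2}\,i\partial\psi\wedge\delbar\psi .
\]
The coefficient exceeds $1/6$ where $0\leq\psi\leq1$. H\"ormander's theorem, in its version for forms of top holomorphic degree \cite{De12}, solves $\delbar u=F\chi'(\psi)\delbar\psi$ with an $L^2$-bound. For the holomorphic section $\widetilde F=\chi(\psi)F-u$ this bound reads
\begin{equation}\label{eq:Hormander}
 \int|\widetilde F-\chi(\psi)F|^2e^{-\Phi}\leq6\int|\chi'(\psi)|^2\,|F|^2e^{-\varphi}.
\end{equation}

In general, restrict to a relatively compact Stein open subset. There both weights are decreasing limits of smooth strictly psh weights, which are uniformly bounded. The right hand sides of \eqref{eq:Hormander} converge by dominated convergence. A subsequence of the sections $\widetilde F$ converges locally uniformly, and its limit satisfies \eqref{eq:Hormander} by Fatou's lemma. Exhausting $Y$ and passing to a limit once more gives \eqref{eq:Hormander} on $Y$. Since $2e^{-\Phi}\geq e^{-\max(\varphi,\varphi')}$, this implies \eqref{eq:cutoff}.
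\end{proof}

\section{Approximation on moduli spaces}\label{sec:moduli}

\subsection{Moduli spaces and line bundles}\label{subsec:moduli}
Embed $G$ in some $\SL_r$ so that $K\subseteq\SU_r$. All smooth $G$-bundles on $\Sigma$ are trivial, so a connection is a form
\[
 A=a+b,\qquad a\in\sA:=\Omega^{0,1}(\Sigma,\frakg),\quad b\in\Omega^{1,0}(\Sigma,\frakg).
\]
The part $a$ defines the underlying holomorphic bundle, and $A$ is unitary if and only if $b=-a^*$. The gauge groups are $\sG=C^\infty(\Sigma,G)$ and $\sK=C^\infty(\Sigma,K)$. We have $\sG=\sK\exp(i\Lie\sK)$.

Let $\fM$ be the stack of $G$-bundles on $\Sigma$, and let $L$ be the $k$-th power of the positive generator of its Picard group, where $k\geq1$. We use the standard analytic model of $L$, see \cite{AB83,Qu85,ADW91,Ga99}. It is the bundle $\sA\times\CC$ with a holomorphic action of $\sG$, given by the Wess--Zumino--Witten functional. It carries the $\sK$-invariant metric
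\begin{equation}\label{eq:Quillen}
 \|(a,z)\|^2=|z|^2e^{-\|a\|^2}.
\end{equation}
Here $\|a\|^2$ is a positive multiple of the squared $L^2$-norm, and we use the same normalization for all one-forms. The moment map of the $\sK$-action is the curvature of $a-a^*$. Consequently, if $l$ lies over $a$, then
\begin{equation}\label{eq:KN}
 a-a^*\text{ is flat}\quad\Longrightarrow\quad\|hl\|\leq\|l\|\quad\text{for all }h\in\sG.
\end{equation}
Indeed, for $\xi\in\Lie\sK$ the function $t\mapsto-\log\|e^{t\xi}l\|^2$ is subharmonic on $\CC$ and independent of $\operatorname{Re}t$. It is therefore convex in $\operatorname{Im}t$, and it is critical at $t=0$.

Put $\sR=\Hom(\pi_1\Sigma,G)$ and $\sR_K=\Hom(\pi_1\Sigma,K)$, so that $\sX=\sR/\!/G$ and $M=\sR_K/K$. The family of flat bundles over $\sR$ pulls $L$ back to a $G$-equivariant holomorphic line bundle, with a continuous $K$-invariant metric over $\sR_K$. This bundle need not descend at the singular points of the quotients. We therefore define
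\[
 \sO(\sX,L)=\sO(\sR,L)^G,\qquad C(M,L)=C(\sR_K,L)^K,
\]
with the topology of uniform convergence on compact sets. These are the usual spaces of sections whenever $L$ descends.

Let $\sX^\circ\subseteq\sX$ be the set of irreducible representations whose centralizer is the center of $G$. It is a manifold of dimension $2n$, where $n=(g-1)\dim G$, and $L$ descends to it. It carries the holomorphic symplectic form $\Omega(\dot A_1,\dot A_2)=\int_\Sigma\tr(\dot A_1\wedge\dot A_2)$. Let $Z\subseteq\sX^\circ$ be the set of flat connections whose underlying bundle is regularly stable, that is, stable with only central automorphisms. Then $\sX\setminus Z$ is a nowhere dense analytic subset. Integrals over $Z$ are taken with respect to $|\Omega^n|^2$.

Two known results control the points outside $Z$.
\begin{itemize}
\item[(F1)] The varieties $\sR$ and $\sX$ are irreducible and normal, $\sX\setminus\sX^\circ$ has codimension at least two, and $\Omega$ extends holomorphically to any resolution of $\sX$. See \cite{Li93,HSS21}.
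\item[(F2)] For some $N\geq1$ there are finitely many sections $s_i\in\sO(\sX,L^N)$ without common zero on $\sR$ that are algebraic on the stack of bundles with connection.
\end{itemize}
For (F2), recall that every flat $\SL_r$-connection is a semistable point in Simpson's construction of the de Rham moduli space \cite[Theorem~4.7]{Si94}. On a curve, the invariant sections in this construction are sections of positive powers of $(\det R\Gamma)^{-1}$. We pull them back along $G\to\SL_r$ and take suitable powers.

\begin{lemma}\label{lem:extension}
Every holomorphic section of $L$ on $\sX^\circ$ extends to an element of $\sO(\sX,L)$. A sequence in $\sO(\sX,L)$ tends to zero as soon as it does so locally uniformly on $Z$.
\end{lemma}

\begin{proof}
Given $x\in\sX$, choose $s_i$ non-zero on the closed orbit over $x$. Then $s_i$ has no zero over some neighborhood $V$ of $x$. If $F$ is a section on $\sX^\circ$, the function $F^N/s_i$ extends from $V\cap\sX^\circ$ to $V$ by (F1). So $F$ is locally bounded on the normal space $\sR$, and hence extends.

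For the second assertion, pull the functions $F^N/s_i$ back to a resolution of $V$. By the maximum principle, holomorphic functions on a manifold tend to zero locally uniformly if they do so outside a nowhere dense analytic set.
\end{proof}

\subsection{The K\"ahler structure}
By the theorems of Narasimhan--Seshadri and Ramanathan \cite{NS65,Ra75}, $M^\circ=M\cap\sX^\circ$ is the quasi-projective manifold of regularly stable bundles. Forgetting the connection gives a holomorphic map $\pi\colon Z\to M^\circ$. Its fiber over $E$ is an affine space over $H^0(\Sigma,K_\Sigma\otimes\ad E)$, and the unitary connections form a smooth section $\sigma$. Moreover $L|_Z=\pi^*L$.

At a unitary connection, the tangent space of $Z$ is the sum of the spaces of harmonic $(0,1)$-forms and $(1,0)$-forms. The first summand is the tangent space of $M^\circ$, and its $L^2$-product is the Atiyah--Bott metric. The second summand is tangent to the fiber. We identify it with the cotangent space of $M^\circ$ by $b\mapsto-\langle\,\cdot\,,b^*\rangle$, which is a constant multiple of Serre duality. Since $d\sigma(\alpha)=\alpha-\alpha^*$, equation \eqref{eq:twisted} holds. So $(Z,\sigma)$ is a twisted cotangent bundle of $M^\circ$.

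The form $\Omega$ vanishes on the fibers and pairs them with the base by Serre duality. In the coordinates of Lemma~\ref{lem:polynomials} it follows that
\begin{equation}\label{eq:volume}
 \Omega^n=\mathrm{const}\cdot dz^1\wedge\dots\wedge dz^n\wedge dp_1\wedge\dots\wedge dp_n.
\end{equation}
For $x\in Z$ we put $v(x)=x-\sigma(\pi x)\in T^*M^\circ$.

\subsection{Plurisubharmonic weights}
The failure of a connection $A=a+b$ to be unitary is measured by
\[
 E(A)=\|a^*+b\|^2,\qquad \mu(A)=\inf_{h\in\sG}E(hA).
\]
The function $E$ is $\sK$-invariant. For $R>0$ put $\lambda_R(s)=R\log(1+s/R)$, and put $\lambda_0=0$. For a flat connection $A$ and a non-zero vector $l$ in the fiber of $L$ over it, define
\begin{equation}\label{eq:phiR}
 \varphi_R(l)=\inf_{h\in\sG}\Big(-\log\|hl\|^2+\lambda_R\big(E(hA)\big)\Big).
\end{equation}
This expression is gauge invariant, so it is a weight on $L$ over $\sX^\circ$. It may take the value $-\infty$ outside $Z$.

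\begin{proposition}\label{prop:weights}
For every $R\geq0$, the weight $\varphi_R$ is psh on $\sX^\circ$. Over $Z$, the weight $\varphi_0$ is the pull-back of the weight of $L$ on $M^\circ$, and the function $\psi_R=\varphi_R-\varphi_0$ satisfies
\begin{equation}\label{eq:bounds}
 \lambda_R(\mu)\leq\psi_R\leq\lambda_R(|v|^2).
\end{equation}
\end{proposition}

We first consider the expression in \eqref{eq:phiR} before the infimum is taken. The term $\lambda_R(E)$ is not psh by itself. The next lemma shows that the curvature of $L$ makes up for this, uniformly in $R$.

\begin{lemma}\label{lem:flat}
Let $A_t=a_t+b_t$ be connections depending holomorphically on a complex parameter $t$. Then $\|a_t\|^2+\lambda_R(E(A_t))$ is subharmonic for every $R\geq0$.
\end{lemma}

\begin{proof}
We may assume $R>0$. Put $\alpha=\|\partial_ta_t\|$, $\gamma=\|\partial_tb_t\|$, $E=E(A_t)$ and $x=E/R$. The function $\langle b_t,a_t^*\rangle$ is holomorphic, so $\partial_t\partial_{\bar t}E=\alpha^2+\gamma^2$. The Cauchy--Schwarz inequality gives $|\partial_tE|\leq\sqrt E\,(\alpha+\gamma)$. Therefore
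\begin{align*}
 \partial_t\partial_{\bar t}\,\lambda_R(E)
 &\geq\frac{\alpha^2+\gamma^2}{1+x}-\frac{x(\alpha+\gamma)^2}{(1+x)^2}\\
 &=\frac{(\gamma-x\alpha)^2+(1-x^2)\alpha^2}{(1+x)^2}\geq-\alpha^2 .
\end{align*}
Since $\partial_t\partial_{\bar t}\|a_t\|^2=\alpha^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Represent a point of $Z$ by a connection $A=a+b$ for which $a-a^*$ is flat. Then $E(A)=|v|^2$, and \eqref{eq:KN} gives $\varphi_0(l)=-\log\|l\|^2$. Taking $h=1$ in \eqref{eq:phiR} gives the upper bound in \eqref{eq:bounds}. Minimizing the two terms separately gives the lower bound. In particular, $\varphi_R$ is not identically $-\infty$.

Locally on $\sX^\circ$ there is a holomorphic family of flat connections $A_t$ with a holomorphic frame $l_t$ of $L$. Put
\[
 u(t,h)=-\log\|hl_t\|^2+\lambda_R(E(hA_t)),\qquad\phi(t)=\inf_hu(t,h).
\]
Then $\phi$ is upper semicontinuous, and $u(t,h)$ depends only on $t$ and the coset $\sK h$. It remains to prove the mean value inequality when $t$ ranges over the closed unit disc of a holomorphic curve.

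Let $w$ be a continuous function on the unit circle with $w>\phi$, and let $\delta>0$. There are finitely many open arcs covering the circle, and elements $\xi_j\in\Lie\sK$, such that $u(t,e^{i\xi_j})<w(t)$ on the $j$-th arc. Choose a subordinate smooth partition of unity $(\chi_j)$ that takes only the values $0$ and $1$ outside a set of small measure. Put $h(t)=\exp(i\sum_j\chi_j(t)\xi_j)$. The function $u(t,e^{i\xi})$ is bounded for $\xi$ in the convex hull of the $\xi_j$. So if the exceptional set is small enough, then
\[
 \int_{|t|=1}u(t,h(t))\leq\int_{|t|=1}w+\delta,
\]
where the circle has total measure one.

We now use the Iwasawa factorization \cite[Theorem~8.1.1 and \S8.6]{PS86}. Every smooth loop in $G$ is uniquely the product of a based loop in $K$ and the boundary value of a holomorphic map from the disc to $G$, and both factors depend smoothly on the loop. Applying this at each point of $\Sigma$, we obtain
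\[
 h(t)=h_0(t)\,h_+(t)\qquad(|t|=1).
\]
Here $h_0(t)\in\sK$, while $h_+(t)\in\sG$ is smooth on the closed disc and holomorphic in its interior. By \eqref{eq:Quillen} and Lemma~\ref{lem:flat}, applied to $h_+(t)A_t$, the function $u(t,h_+(t))$ is subharmonic. Hence
\[
 \phi(0)\leq u(0,h_+(0))\leq\int_{|t|=1}u(t,h_+(t))
 =\int_{|t|=1}u(t,h(t))\leq\int_{|t|=1}w+\delta.
\]
Let $\delta\to0$ and let $w$ decrease to $\phi$.
\end{proof}

\subsection{Growth of holonomy}
Choose generators $W_1,\dots,W_d$ of the algebra $\CC[\sR]^G$ and put
\[
 \tau=\log\Big(1+\sum_j|W_j|^2\Big).
\]
This is a continuous psh exhaustion function on $\sX$.

\begin{lemma}\label{lem:holonomy}
There is a constant $C_1$ such that $\tau\leq C_1(1+\sqrt\mu)$ on $\sX^\circ$.
\end{lemma}

\begin{proof}
Fix a metric on $\Sigma$ and smooth based loops $\gamma_1,\dots,\gamma_{2g}$ generating $\pi_1\Sigma$. Choose finitely many vector fields $Y_i$ that span every tangent space, and let $f_y$ be the time one flow of $\sum y_iY_i$. For $y$ in a small closed ball $B$, all the maps $y\mapsto f_y(x)$ are submersions. Hence there is a constant $C$ with
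\[
 \int_Bu(f_y(x))\,dy\leq C\int_\Sigma u\qquad(x\in\Sigma)
\]
for every continuous function $u\geq0$.

Let $A$ be flat, with Hermitian part $S=\frac12(A+A^*)$. Then $\int_\Sigma|S|$ is bounded by a constant times $\sqrt{E(A)}$. Averaging over $B$, we find $y$ such that
\[
 \sum_j\int_{f_y\gamma_j}|S|\leq C'\sqrt{E(A)},
\]
where $C'$ does not depend on $A$. The skew-Hermitian part of $A$ does not change lengths under parallel transport. So the holonomies along the loops $f_y\gamma_j$ have operator norm at most $\exp(C'\sqrt{E(A)})$.

Since $A$ is flat, these holonomies define a representation conjugate to its monodromy. The $W_j$ are polynomials in their entries, so $\tau\leq C_1(1+\sqrt{E(A)})$. Now take the infimum over the gauge orbit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{subsec:proofC}
Let $F\in\sO(\sX,L)$, and let $D\subseteq Z$ be compact. By Lemma~\ref{lem:extension}, it suffices to approximate $F$ uniformly on $D$ by elements of $\sO(\sX,L)$ of finite degree. Choose $T$ such that $\tau<T-1$ on $D$. The preimage in $Z$ of a dense affine open subset of $M^\circ$ is Stein, so Lemma~\ref{lem:cutoff} applies to $Z$.

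\smallskip
\emph{Step 1: a background weight.}
The sections from (F2) define the smooth psh weight
\[
 \vartheta(l)=\frac1N\log\sum_i|s_i/l^N|^2
\]
on $\sX^\circ$. The function $|F|^2e^{-\vartheta}$ extends continuously to $\sX$. Near any point of $\sX$, use some $s_i$ as a frame of $L^N$. This writes $\varphi_0-\vartheta$ as the sum of a continuous function and a function that is psh on $\sX^\circ$. The latter has a psh extension, because $\sX$ is normal and $\sX\setminus\sX^\circ$ has codimension at least two \cite{GR56}.

If $u\not\equiv-\infty$ is psh on a connected manifold, then $e^{-cu}$ is integrable over a given compact set for all small $c>0$ \cite{De12}. We apply this on a resolution of $\sX$, where $\Omega^n$ is holomorphic by (F1). We obtain $\eps\in(0,\frac12]$ such that the psh weight
\[
 \beta=(1-2\eps)\,\vartheta+2\eps\,\varphi_0
\]
satisfies
\begin{equation}\label{eq:I}
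 I:=\int_{\tau\leq T+1}|F|^2e^{-\beta}<\infty.
\end{equation}

\smallskip
\emph{Step 2: polynomial growth in the holonomies.}
For $j\geq1$, apply Lemma~\ref{lem:cutoff} to $F$ with
\[
 \varphi=\beta+j\tau,\qquad\varphi'=\beta+(j+1)\tau-T.
\]
Here $\varphi'-\varphi=\tau-T$, so the right hand side of \eqref{eq:cutoff} is at most $C_0e^{-jT}I$. We obtain holomorphic sections $F_j$ on $Z$ with
\[
 \int_{\tau<T-1}|F_j-F|^2e^{-\beta}\leq C_0e^{-j}I,
 \qquad
 \int_Z|F_j|^2e^{-\beta-(j+1)\tau}<\infty.
\]
Thus $F_j\to F$ uniformly on $D$. It remains to approximate $H=F_j$ for a fixed $j$. Denote the last integral by $J$.

\smallskip
\emph{Step 3: cutting off along $\psi_R$.}
Let $R\geq1/\eps$. Apply Lemma~\ref{lem:cutoff} to $H$ with
\begin{align*}
 \varphi&=\beta+\eps\psi_R=(1-2\eps)\vartheta+\eps\varphi_0+\eps\varphi_R,\\
 \varphi'&=\beta+2\eps\psi_R-\eps R=(1-2\eps)\vartheta+2\eps\varphi_R-\eps R.
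\end{align*}
By Proposition~\ref{prop:weights}, both weights are psh and locally bounded on $Z$. Their difference is $\eps(\psi_R-R)$. Where this lies in $[0,1]$ we have $R\leq\psi_R\leq2R$. Moreover, \eqref{eq:bounds} and Lemma~\ref{lem:holonomy} give
\begin{equation}\label{eq:sublevel}
 \psi_R\leq2R\quad\Longrightarrow\quad\mu\leq7R
 \quad\Longrightarrow\quad\tau\leq C_1(1+\sqrt{7R}).
\end{equation}
So we obtain a holomorphic section $H_R$ on $Z$ with
\begin{multline}\label{eq:main}
 \int_{\psi_R<R}|H_R-H|^2e^{-\beta-\eps\psi_R}
 +e^{\eps R}\int_{\psi_R\geq R}|H_R|^2e^{-\beta-2\eps\psi_R}\\
 \leq C_0\,J\exp\Big(-\eps R+(j+1)\,C_1(1+\sqrt{7R})\Big).
\end{multline}
The right hand side tends to zero as $R\to\infty$. By \eqref{eq:bounds} we have $0\leq\psi_R\leq|v|^2$, so the functions $\psi_R$ are bounded on compact subsets of $Z$, uniformly in $R$. Hence $H_R\to H$ in $L^2_{\mathrm{loc}}(Z)$, and therefore uniformly on $D$.

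\smallskip
\emph{Step 4: the section $H_R$ has finite degree.}
Fix $R$. By \eqref{eq:sublevel}, $\tau$ is bounded on $\{\psi_R<R\}$, so $|H|^2e^{-\beta}$ is integrable there. Together with \eqref{eq:main}, this gives
\begin{equation}\label{eq:finite}
 \int_Z|H_R|^2e^{-\eta}<\infty,\qquad\eta=(1-2\eps)\vartheta+2\eps\varphi_R.
\end{equation}
Work over a relatively compact coordinate ball in $M^\circ$, with a frame of $L$ pulled back from the ball and with fiber coordinates $p$. The $s_i$ are polynomials in $p$ of bounded degree. Combining this with the upper bound in \eqref{eq:bounds}, we get
\[
 \eta\leq m\log(1+|p|^2)+\mathrm{const},
\]
where $m$ does not depend on the ball. By \eqref{eq:volume}, \eqref{eq:finite} and the mean value inequality, $|H_R(z,p)|^2=O((1+|p|^2)^m)$ locally uniformly in $z$. So $H_R$ has degree at most $m$.

Finally, $\eta$ is psh on all of $\sX^\circ$, and hence locally bounded above there. By \eqref{eq:finite}, $H_R$ is locally square integrable on $\sX^\circ$, so it extends across $\sX^\circ\setminus Z$. By Lemma~\ref{lem:extension} it belongs to $\sO(\sX,L)$. This proves Theorem~\ref{thm:C}.\qed

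\subsection{Proof of Theorem~\ref{thm:A}}
The space $\sR$ is Stein. By Cartan's Theorem~A, finitely many holomorphic sections generate $L$ along the compact set $\sR_K$. Every continuous section on $\sR_K$ is a combination of these with continuous coefficients.

The restrictions of regular functions from $\sR$ to $\sR_K$ separate points. They are closed under complex conjugation, since $\bar u_{ij}=(u^{-1})_{ji}$ for unitary matrices $u$. By the Stone--Weierstrass theorem, they are dense in $C(\sR_K)$. Hence $\sO(\sR,L)$ has dense image in $C(\sR_K,L)$. A $K$-invariant holomorphic section is $G$-invariant. So averaging over $K$ shows that $\sO(\sX,L)$ has dense image in $C(M,L)$.

By Theorem~\ref{thm:C}, the sections of finite degree already have dense image. By Lemma~\ref{lem:polynomials}, their restrictions lie in $\sN(M,L)$. Since $M^\circ$ has finite volume, uniform density implies density in $L^2(M,L)$.\qed

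\subsection{Coprime rank and degree}

\begin{theorem}\label{thm:coprime}
Let $M$ be the compact K\"ahler manifold of stable vector bundles on $\Sigma$ of rank $r\geq2$ with a fixed determinant of degree prime to $r$. For every ample line bundle $L$ on $M$, the space $\sN(M,L)$ is uniformly dense in $C(M,L)$.
\end{theorem}

\begin{proof}
Fix a Hermitian bundle $V$ of the given type with a projectively flat unitary connection $\nabla$. Write connections as $\nabla+a+b$ with trace-free $a$ and $b$, and call them flat if they have the same curvature as $\nabla$. Let $\sG$ and $\sK$ be the groups of sections of $\SL(V)$ and $\SU(V)$. The bundle $L$ is a positive power of the theta bundle, and Quillen's metric \cite{Qu85} gives \eqref{eq:Quillen} and \eqref{eq:KN}. The space $\sX=\sX^\circ$ is now the twisted character variety, a connected smooth affine variety.

The proof of Proposition~\ref{prop:weights} applies to $V$, because the Iwasawa factorization commutes with conjugation by constant unitary matrices. So does the proof of Lemma~\ref{lem:holonomy}, because the central curvature changes holonomies only by scalars of modulus one.

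Take $\eps=\frac12$ and $\beta=\varphi_0$, so that $\vartheta$ is not needed. Let $\mathcal M$ be the $\sO(\sX)$-module of holomorphic sections $F$ for which $|F|^2e^{-\varphi_0}$ is locally integrable on $\sX$. Each $F\in\mathcal M$ satisfies \eqref{eq:I}. By Steps~2--4 of Section~\ref{subsec:proofC}, its restriction to $M$ lies in the closure of $\sN(M,L)$.

The multiplier ideal of $\varphi_0$ is coherent \cite{De12}, and it is trivial on $Z$. By Cartan's Theorem~A, $\mathcal M$ generates $L$ along $M$. As in the proof of Theorem~\ref{thm:A}, regular functions on $\sX$ are dense in $C(M)$. Hence $\mathcal M$ has dense image in $C(M,L)$.
\end{proof}

\begin{remark}
For $g\geq3$, ampleness is also necessary. Nearly holomorphic functions on $M$ are algebraic functions on $Z$, and these are constant by \cite{BR05}. A nearly holomorphic section of a negative line bundle must then vanish, since a suitable power of it times a non-zero theta function is a constant with zeros. As $M$ has Picard group $\mathbb Z$, this covers all cases.
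\end{remark}

\section{Hilbert series on moduli spaces}\label{sec:Hilbert}

We return to $G$-bundles and assume $(g,G)\neq(2,\SL_2)$.

\subsection{The equivariant Verlinde formula}
We recall the value of $V_{g,k}(q)$. Normalize the invariant form so that long roots have squared length two. Let $h^\vee$ be the dual Coxeter number, $\rho$ the half sum of positive roots, and $c$ the index of the lattice spanned by the long roots in the weight lattice. Let $\Lambda_k$ be the set of dominant weights of level at most $k$. Put
\[
 B_q(\xi)=(k+h^\vee)\,\xi
 +\sum_{\alpha>0}\alpha\sum_{j\geq1}\frac{q^j}{\pi j}\sin\big(2\pi j\langle\alpha,\xi\rangle\big).
\]
For $\lambda\in\Lambda_k$, let $\xi_\lambda$ be the power series in $q$ that solves $B_q(\xi_\lambda)=\lambda+\rho$, and write $x_\lambda^\alpha=\exp(2\pi i\langle\alpha,\xi_\lambda\rangle)$. The result of \cite{AGP16,HL16}, which builds on the index formula of \cite{TW09}, is
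\begin{equation}\label{eq:Verlinde}
 V_{g,k}(q)=\sum_{\lambda\in\Lambda_k}
 \left(\frac{c\,\det dB_q(\xi_\lambda)}
 {(1-q)^{\rk G}\prod_\alpha(1-x_\lambda^\alpha)(1-q\,x_\lambda^\alpha)}\right)^{g-1},
\end{equation}
where the product runs over all roots. At $q=0$ this is the classical Verlinde formula.

\subsection{Cohomological vanishing}
The stack $\fH=T^*\fM$ is a local complete intersection of the expected dimension. Under our assumption on $(g,G)$, the bundles that are not regularly stable have codimension at least two in $M$, and their preimage has codimension at least two in $\fH$; see \cite[Theorem~II.6]{Fa93} and \cite[\S2.10]{BD}.

Let $\sS_m$ be the sheaf on $\fM$ of functions on $\fH$ that are homogeneous of degree $m$. Since $\fH$ has the expected dimension, $\sS_m$ is the $m$-th symmetric power of the tangent complex of $\fM$. The variety $M$ is normal and projective, so by the codimension estimate all holomorphic sections of $L\otimes\Sym^m$ on $M^\circ$ are algebraic. They extend uniquely to $\fH$, because $\fH$ is Cohen--Macaulay. Thus
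\begin{equation}\label{eq:Hartogs}
 \sO(M^\circ,L\otimes\Sym^m)=H^0(\fM,L\otimes\sS_m)=H^0(\fH,L)_m.
\end{equation}
We use Teleman's vanishing theorem \cite[Appendix]{HL16}, see also \cite{AGP16}:
\begin{equation}\label{eq:vanishing}
 H^i(\fM,L\otimes\sS_m)=0\qquad(i>0,\ m\geq0,\ k\geq1).
\end{equation}
It takes the place of the vanishing condition in \cite{Sc14}, and the next proof follows the argument given there.

\begin{theorem}\label{thm:graded}
Every nearly holomorphic section of $L$ on $M^\circ$ is the restriction of an algebraic section of $L$ on the stack of bundles with connection. In particular, it is continuous on $M$. The operator $\iCR^m$ induces an isomorphism
\[
 \sN^m(M,L)/\sN^{m-1}(M,L)\cong H^0(\fH,L)_m.
\]
\end{theorem}

\begin{proof}
Let $\fC$ be the stack of $t$-connections, $t\in\CC$. It is affine over $\fM$. Its fiber at $t=0$ is $\fH$, and its fiber at $t=1$ is the stack of bundles with connection. Let $\sF_m$ be the sheaf on $\fM$ of functions on $\fC$ that are homogeneous of degree $m$ under simultaneous scaling of $t$ and the $t$-connection.

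Locally on $\fM$, represent $R\Gamma(\Sigma,K_\Sigma\otimes\ad)$ by a map of vector bundles $\delta\colon V^0\to V^1$. Represent the Atiyah class by a section $\kappa$ of $V^1$. Then $\fC$ is defined in $V^0\times\CC$ by $\delta(p)=t\kappa$. Since $\fH$ has the expected dimension, these equations together with $t$ form a regular sequence at every point of $\fH$. So $t$ is not a zero divisor, and we have exact sequences
\[
 0\longrightarrow\sF_{m-1}\stackrel{t}{\longrightarrow}\sF_m\longrightarrow\sS_m\longrightarrow0,
\]
with $\sF_{-1}=0$. By \eqref{eq:vanishing} and induction, $H^1(\fM,L\otimes\sF_m)=0$ for all $m$. Hence every section of $L\otimes\sS_m$ lifts to $L\otimes\sF_m$. Setting $t=1$ and using \eqref{eq:Hartogs}, we see that every element of $\sO(M^\circ,L\otimes\Sym^m)$ is the symbol of an algebraic section of degree at most $m$.

Now let $f\in\sN^m(M^\circ,L)$. By Lemma~\ref{lem:polynomials}, we can subtract from $f$ the restriction of an algebraic section so that the difference lies in $\sN^{m-1}(M^\circ,L)$. The first assertion follows by induction on $m$. Algebraic sections define elements of $\sO(\sX,L)$, so their restrictions are continuous on $M$. We have also shown that $\iCR^m$ maps $\sN^m(M,L)$ onto the space \eqref{eq:Hartogs}, and its kernel is $\sN^{m-1}(M,L)$ by definition.
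\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
By Theorem~\ref{thm:graded}, the spaces $\sN^m(M,L)$ are finite dimensional subspaces of $L^2(M,L)$, and $\iCR^m$ maps $\mathcal E_m$ isomorphically onto $H^0(\fH,L)_m$. This gives the Hilbert series. The spaces $\mathcal E_m$ are mutually orthogonal, and their sum is $\sN(M,L)$. This sum is dense by Theorem~\ref{thm:A}.\qed

\begin{remark}
The Hilbert space $L^2(M,L)$ depends only on $G$, $k$ and the oriented surface underlying $\Sigma$. By Theorem~\ref{thm:B}, each complex structure on the surface defines a self-adjoint degree operator $\mathsf N$ on this space, equal to $m$ on $\mathcal E_m$. Its kernel is the space of non-abelian theta functions, and \eqref{eq:Verlinde} computes $\tr q^{\mathsf N}$.
\end{remark}

\end{document}
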